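\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ppn}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\fB}{\mathfrak B}
\newcommand{\BB}{\mathbb B}
\newcommand{\tO}{\widetilde O}
\newcommand{\rb}{\bar\varrho}
\newcommand{\pto}{\stackrel{P}{\to}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\title[Tests Based on Successive Minimum Spanning Trees]{Root-$N$ Power and Detection Thresholds for Two-Sample Tests Based on Successive Minimum Spanning Trees}
\author{Claude}
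\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Friedman--Rafsky test and its descendants are commonly run on the $k$-MST, the union of $k$ successive minimum spanning trees of the pooled sample. We determine their local power in dimension $d\ge3$ when $k$ is of order $N^{\gamma}$ with $3/(d+3)<\gamma<1$. We prove that the $k$-MST is asymptotically the graph that joins each point to its $k$ nearest neighbors of higher density, and that its degrees deviate from $2k$ by a weighted mean curvature of the level sets of the density. As a result, and unlike tests on sparse geometric graphs, these tests have power at the parametric rate $N^{-1/2}$. For unequal samples, the Pitman efficiency of the Friedman--Rafsky test in a favorable direction is the squared correlation between the score and this curvature. For a change in Gaussian scale it is $0.83$ in dimension $4$ and $0.98$ in dimension $10$, and it tends to one with the dimension. In the opposite direction the test is biased, and its detection threshold is $(k/N)^{1/d}$. There is no root-$N$ power when $\gamma<2/(d+2)$.
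\end{abstract}

\maketitle

\section{Introduction}

Suppose that $N$ points in $\R^d$ come from two populations, and we want to test whether the populations have the same density. Friedman and Rafsky \cite{fr} proposed to count the edges of the minimum spanning tree (MST) of the pooled data that join the two samples. They observed that power improves when the MST is replaced by the union of several successive trees, the $k$-MST. This graph has become a standard choice for the edge-count tests of Chen and Friedman \cite{cf} and Chen, Chen and Su \cite{ccs}. Zhu and Chen \cite{zc} justified null approximations on denser graphs, and their simulations favor large values of $k$.

The theory of power has developed mostly for other graphs. Henze and Penrose \cite{hp} proved that the MST test is consistent. Bhattacharya \cite{b19} showed that tests on sparse geometric graphs, the MST among them, are powerless against alternatives at distance $N^{-1/2}$, and pointed out that denser graphs can do better. In \cite{b20}, the starting point of this paper, he found the detection threshold of the $K$-nearest neighbor ($K$-NN) test for fixed $K$. It is $N^{-1/4}$ when $d\le8$. When $d\ge9$ it is $N^{-1/2+2/d}$ in some directions and $N^{-2/d}$ in others. Kanekar \cite{kanekar} extended the analysis to $K=o(N^{1/4})$, and studied the $k$-MST by simulation. Chen \cite{chen26} treats scale alternatives for nearest neighbor graphs. Tests with positive Pitman efficiency have been obtained by a different route, from optimal transport ranks \cite{dbs}.

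The nearest neighbor calculations rest on an explicit formula for the probability that a given pair is an edge. There is no such formula for the $k$-MST. Each tree is the solution of a global problem on the edges left by its predecessors, and we know of no earlier description of its degrees that is accurate enough to compute local power. This paper provides one.

\subsection{The $k$-MST and edge-count tests}
Take $N$ points with distinct interpoint distances. Let $T_1$ be their MST, and let $T_j$ be the minimum spanning forest of the complete graph after $T_1,\dots,T_{j-1}$ have been deleted. The \emph{$k$-MST} is $G_k=T_1\cup\dots\cup T_k$. We identify a graph with its set of edges, and write $\deg_i$ for the degree of the $i$-th point in $G_k$.

Let $I_i$ indicate that the $i$-th point belongs to the first sample. Put $\hat p=N^{-1}\sum_iI_i$, $\hat q=1-\hat p$, $\tilde d_i=\deg_i-N^{-1}\sum_j\deg_j$, and
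\[
S^2=\sum_i\tilde d_i^{\,2},\qquad L=\sum_i\tilde d_iI_i,\qquad Q=\sum_{ij\in G_k}(I_i-\hat p)(I_j-\hat p).
\]
The number of edges of $G_k$ between the two samples is
\begin{equation}\label{eq:T}
T=2\hat p\hat q\,|G_k|+(\hat q-\hat p)L-2Q .
\end{equation}
The \emph{Friedman--Rafsky (FR) test} rejects when
\begin{equation}\label{eq:FR}
Z_{\rm FR}:=\frac{T-2\hat p\hat q|G_k|}{\hat\sigma}\le z_\alpha,\qquad
\hat\sigma^2=(\hat q-\hat p)^2\hat p\hat q\,S^2+4\hat p^2\hat q^2|G_k|,
\end{equation}
where $z_\alpha=\Phi^{-1}(\alpha)$. The \emph{generalized edge-count test} \cite{cf} rejects when
\begin{equation}\label{eq:CF}
X_{\rm GE}:=\frac{L^2}{\hat p\hat q\,S^2}+\frac{Q^2}{\hat p^2\hat q^2|G_k|}
\end{equation}
exceeds the $(1-\alpha)$-quantile of $\chi^2_2$. These are the usual statistics, with the permutation moments replaced by their leading terms.

\subsection{The sampling model}
Let $\{f_\theta\}$ be a family of densities on $\R^d$, and fix $\theta_0$, $p\in(0,1)$ and $q=1-p$. The pairs $(Z_i,I_i)$, $i\le N$, are i.i.d.\ with $\PP(I_i=1)=p$. The point $Z_i$ has density $f=f_{\theta_0}$ if $I_i=1$, and density $f_{\theta_0+\varepsilon_N}$ if $I_i=0$. This is the Poissonized model of \cite{b20}, conditioned on the total sample size. The null hypothesis is $\varepsilon_N=0$. The pooled density and the typical edge length are
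\[
\phi_N=pf_{\theta_0}+qf_{\theta_0+\varepsilon_N},\qquad r=(k/N)^{1/d}.
\]
The dimension $d\ge3$ is fixed. Our main results hold when, for some $\delta\in(0,1)$,
\begin{equation}\label{eq:range}
N^{\frac3{d+3}+\delta}\le k\le N^{1-\delta}\qquad\text{and}\qquad|\varepsilon_N|\le N^{-\delta}.
\end{equation}
This includes $k=\lfloor\sqrt N\rfloor$ in every dimension $d\ge4$.

\subsection{Summary of results}
\begin{enumerate}
\item[1.] We prove a deterministic inequality that compares the $k$-MST with an \emph{uphill} nearest neighbor graph, in which each point may only choose neighbors that are above it in a given order (Theorem \ref{thm:det}). It holds for any order and in any metric space.

\item[2.] Ordering the sample by density, we deduce that
\[
\deg_i=2k+c_d\,kr\,\kappa(Z_i)+o(kr)
\]
in mean square, where $\kappa$ is a weighted mean curvature of the level sets of $f$ (Theorem \ref{thm:deg}). The correction is of first order in $r$. The corresponding correction for the $K$-NN graph in \cite{b20} is of second order.

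\item[3.] We obtain the local power of the tests (Theorems \ref{thm:FR} and \ref{thm:GE}). Let $u$ be the score, and let $h$ be a direction in which $h^\top u$ is correlated with $\kappa$.
\begin{itemize}
\item If $p\ne q$, the FR test has detection threshold $N^{-1/2}$ along one of $\pm h$, with Pitman efficiency $\operatorname{corr}^2(\kappa,h^\top u)$. Along the other it is asymptotically biased, and its threshold is $r$.
\item For every $p$, the generalized edge-count test has root-$N$ power along both.
\end{itemize}
For Gaussian scale, the efficiency has a closed form and equals $1-O(d^{-2})$ (Section \ref{sec:normal}).

\item[4.] A polynomial number of trees is necessary. The FR test has no root-$N$ power if $k\le N^{2/(d+2)-\delta}$ (Proposition \ref{ppn:sparse}).
\end{enumerate}

We do not determine the power for exponents of $k$ between $2/(d+2)$ and $3/(d+3)$. We also do not find the detection threshold for smaller $k$, and in particular for a single tree. Densities with a jump at the boundary of their support are not covered.

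\subsection{Organization}
Section \ref{sec:det} contains the deterministic results, Section \ref{sec:deg} the law of the degrees, and Section \ref{sec:power} the local power and the Gaussian example. The proofs are in Appendices \ref{app:det}--\ref{app:power}.

\section{Structure of the $k$-MST}\label{sec:det}

We start with two bounds that hold for every Euclidean configuration.

\begin{lem}\label{lem:basic}
Take $N$ points in $\R^d$, $d\ge2$, with distinct distances, and let $k\le N$. There is a constant $C_d$ such that:
\begin{enumerate}
\item[(a)] Every degree in $G_k$ is at most $C_dk$. If $N\ge 2C_dk+2$, then $T_1,\dots,T_k$ are spanning trees.
\item[(b)] If the points lie in a ball of radius $\Lambda$, the total length of $G_k$ is at most $C_d\Lambda Nkr$.
\end{enumerate}
\end{lem}

Now take $N$ points with distinct distances in any metric space, and fix a total order $\prec$ on them. For an edge $e$, write $|e|$ for its length and $e^-\prec e^+$ for its endpoints. The \emph{level} of $e$ is the index $\ell(e)$ with $e\in T_{\ell(e)}$. Let
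\[
D_t(x)=\#\{y\succ x:\ \operatorname{dist}(x,y)<t\},\qquad D^K_t(x)=\min\{D_t(x),K\}.
\]
The \emph{rank} of $e$ is $\varrho(e)=D_{|e|}(e^-)+1$, and the \emph{uphill $K$-NN graph} is $U_K=\{e:\varrho(e)\le K\}$. When the order comes from a density, $U_1$ is the graph used in quick shift clustering \cite{vs}.

\begin{thm}\label{thm:det}
Fix $K\ge1$, a set $\cB$ of points, and a partition of $[0,\infty)$ into $J$ intervals $[t_i,t_{i+1})$. Suppose that each $x\notin\cB$ is the lower endpoint of at most $m$ edges of $U_K$ with lengths in any one interval. Then
\begin{multline}\label{eq:det}
\sum_{e\in G_K\setminus U_K}\bigl(K+1-\ell(e)\bigr)+\sum_{e\in U_K\setminus G_K}\bigl(K+1-\varrho(e)\bigr)\\
\le \Delta_K+NK+K^2|\cB|+mN\bigl(J\log(K+1)+K\bigr),
\end{multline}
where
\[
\Delta_K=\sum_{e\in G_K}\bigl(D^K_{|e|}(e^-)-D^K_{|e|}(e^+)\bigr)_+ .
\]
\end{thm}

The term $\Delta_K$ is small if, at every radius, higher points tend to have more uphill neighbors than nearby lower points. For a sample ordered by density this is true away from the critical points. The idea behind \eqref{eq:det} is that Kruskal's algorithm, run for all trees at once, nearly always charges a new edge to the endpoint that has been charged less often. The inequality is a discrete analogue of the $L^2$ contraction property of monotone evolutions \cite{brezis}. The nested forests in the proof are familiar from \cite{ni}, and from the study of successive trees with independent edge weights in \cite{js}.

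\section{Degrees of the $k$-MST}\label{sec:deg}

Write $f_\theta=e^{-V_\theta}$ and $V=V_{\theta_0}$. Let $u=\nabla_\theta\log f_\theta|_{\theta=\theta_0}$ be the score, and let $\cI=\int uu^\top f$.

\begin{assumption}\label{ass}
There are constants $c,C>0$ such that, for $\theta$ near $\theta_0$:
\begin{enumerate}
\item[(a)] $(x,\theta)\mapsto V_\theta(x)$ is of class $C^4$, and its partial derivatives of orders one to four are bounded by $C(1+|x|)^C$.
\item[(b)] $V_\theta(x)\ge|x|^c-C$.
\item[(c)] The critical points of $V$ are nondegenerate, and $|\nabla V|\ge c$ outside a compact set.
\item[(d)] $\cI$ is positive definite.
\end{enumerate}
\end{assumption}

The assumption holds for untruncated Gaussian families, and it allows $f$ to have several modes. Let $v_d$ be the volume of the unit ball, and define
\begin{gather}
\gamma_d=\frac{2v_{d-1}}{(d+1)v_d},\qquad c_d=\gamma_d\Bigl(\frac2{v_d}\Bigr)^{1/d},\notag\\
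\kappa=\frac1f\dv\Bigl(f^{1-\frac1d}\frac{\nabla V}{|\nabla V|}\Bigr)
=f^{-\frac1d}\Bigl\{\dv\Bigl(\frac{\nabla V}{|\nabla V|}\Bigr)-\Bigl(1-\frac1d\Bigr)|\nabla V|\Bigr\}.\label{eq:kappa}
\end{gather}
The first term in braces is the sum of the principal curvatures of the level set of $f$. Near a critical point, $|\kappa|$ is at most a constant over the distance to that point, and near a mode $\kappa$ is of exactly this order. Since $d\ge3$, the norm $\|\kappa\|=(\int\kappa^2f)^{1/2}$ is finite and positive. The divergence theorem gives $\int\kappa f=0$.

\begin{thm}\label{thm:deg}
Suppose that $d\ge3$ and that Assumption \ref{ass} and \eqref{eq:range} hold. Order the sample by increasing values of $\phi_N$. Then $|G_k\triangle U_k|=o_P(Nkr)$, and
\begin{equation}\label{eq:deg}
\frac1N\sum_{i=1}^N\Bigl(\frac{\deg_i-2k}{c_d\,kr}-\kappa(Z_i)\Bigr)^2\pto0 .
\end{equation}
\end{thm}

Thus the $k$-MST, which is computed from distances alone, recovers a graph defined in terms of the unknown density. The half-balls in the definition of $U_k$ are the reason that the correction is of order $r$. Over a full ball, as for the $K$-NN graph, the first order terms cancel.

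\section{Local power}\label{sec:power}

\subsection{Power against local alternatives}
Fix a direction $h\ne0$ and let $\varepsilon_N=t_Nh$ with $t_N\ge0$. Put $\beta=\int\kappa uf$. For $p\ne q$, define
\[
a(h)=\sgn(q-p)\sqrt{pq}\,\frac{h^\top\beta}{\|\kappa\|},\qquad
b(h)=\frac{2(pq)^{3/2}\,h^\top\cI h}{c_d\,|q-p|\,\|\kappa\|}>0 .
\]

\begin{thm}\label{thm:FR}
Under the hypotheses of Theorem \ref{thm:deg}, suppose that $p\ne q$. The limiting power of the FR test \eqref{eq:FR} is as follows.
\begin{enumerate}
\item[(a)] If $\sqrt Nt_N\to\lambda\in[0,\infty)$, it is $\Phi(z_\alpha+\lambda a(h))$.
\item[(b)] If $\sqrt Nt_N\to\infty$ and $t_N/r\to0$, it is $1$ when $a(h)>0$ and $0$ when $a(h)<0$.
\item[(c)] If $t_N/r\to\lambda\in(0,\infty)$, it is $1$ when $a(h)+\lambda b(h)>0$ and $0$ when $a(h)+\lambda b(h)<0$.
\item[(d)] If $t_N/r\to\infty$, it is $1$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:GE}
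Under the hypotheses of Theorem \ref{thm:deg}, let $p\in(0,1)$ be arbitrary. If $\sqrt Nt_N\to\lambda\in[0,\infty)$, then $X_{\rm GE}$ converges in distribution to a noncentral $\chi^2_2$ variable with noncentrality $\lambda^2pq\,(h^\top\beta)^2/\|\kappa\|^2$. If $\sqrt Nt_N\to\infty$ and $h^\top\beta\ne0$, the power of the generalized edge-count test tends to $1$.
\end{thm}

\begin{ppn}\label{ppn:sparse}
Suppose that $d\ge3$, Assumption \ref{ass} holds, and $1\le k\le N^{2/(d+2)-\delta}$ for some $\delta>0$. If $|\varepsilon_N|=O(N^{-1/2})$, the limiting power of the FR test is $\alpha$.
\end{ppn}

We draw three conclusions.
\begin{enumerate}
\item[(a)] When $\sqrt Nt_N\to\lambda$, the optimal one-sided parametric test has limiting power $\Phi(z_\alpha+\lambda\sqrt{pq\,h^\top\cI h})$. So if $a(h)>0$, the Pitman efficiency of the FR test is
\begin{equation}\label{eq:eff}
e(h)=\frac{(h^\top\beta)^2}{\|\kappa\|^2\;h^\top\cI h}=\operatorname{corr}^2\bigl(\kappa(Z),h^\top u(Z)\bigr),\qquad Z\sim f .
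\end{equation}
It does not depend on $k$ within the range \eqref{eq:range}. The noncentrality in Theorem \ref{thm:GE} is $e(h)$ times that of the parametric score test.

\item[(b)] If $a(h)<0$, the power of the FR test falls from $\alpha$ to $0$ at the scale $N^{-1/2}$, and jumps to $1$ at $t_N=r|a(h)|/b(h)$. For $k=\lfloor\sqrt N\rfloor$ and $d\ge4$, the thresholds in the two opposite directions are $N^{-1/2}$ and $N^{-1/(2d)}$. The split into good and bad directions, found in \cite{b20} for $d\ge9$, occurs here in every dimension $d\ge3$. Adding trees makes the bad directions worse. The generalized test has no such defect.

\item[(c)] If $h^\top\beta=0$, neither test has root-$N$ power.
\end{enumerate}

\subsubsection{Proof outline}
Given the points, the labels are independent, and the local power is governed by the sum $\sum_i\tilde d_i\,u(Z_i)$ and by $S^2$. Both are determined by \eqref{eq:deg}. To prove \eqref{eq:deg}, we show that the right side of \eqref{eq:det} is $o_P(Nk^2r^2)$ for every $K\in[k,2k]$. Varying $K$ then shows that $G_k$ and $U_k$ disagree mainly on edges whose rank is close to $k$, and each point meets few such edges. It remains to expand the degrees of the uphill graph. The lower bound on $k$ in \eqref{eq:range} comes from the sampling noise in $\Delta_K$, which contributes about $Nk/r$.

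\subsection{Example: Gaussian location and scale}\label{sec:normal}
Let $f_\theta$ be the density of $N(0,\theta^2\mathrm I_d)$. By scale invariance we may take $\theta_0=1$. Then $u=|x|^2-d$, $\cI=2d$, and $\kappa$ is a positive multiple of
\[
\kappa_0(x)=e^{|x|^2/(2d)}\,\frac{d-|x|^2}{|x|}.
\]
Let $m_d=\E|Z|=\sqrt2\,\Gamma(\frac{d+1}2)/\Gamma(\frac d2)$, so that $\E|Z|^{-1}=m_d/(d-1)$ and $\E|Z|^3=(d+1)m_d$. Also $\E|Z|^{-2}=1/(d-2)$. Absorbing the exponential factor into the Gaussian density gives
\[
\E\kappa_0^2=2\Bigl(\frac d{d-2}\Bigr)^{\frac d2+1},\qquad
\E\kappa_0u=-2m_d\Bigl(\frac d{d-1}\Bigr)^{\frac{d+3}2}.
\]
Hence $\beta<0$, and the favorable direction is the one in which the smaller sample has the larger scale. By \eqref{eq:eff}, the efficiency is
\[
e_d=\frac{m_d^2}{d}\Bigl(\frac d{d-1}\Bigr)^{d+3}\Bigl(1-\frac2d\Bigr)^{\frac d2+1}.
\]
Since $\log(m_d^2/d)=-1/(2d)+O(d^{-2})$, expanding the other two factors gives $e_d=1-O(d^{-2})$. Some values follow.
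\[
\begin{array}{c|ccccc}
d&3&4&5&10&20\\\hline
e_d&0.620&0.827&0.903&0.981&0.996
\end{array}
\]
With a single tree the efficiency is zero in every dimension. With enough trees, and in moderate dimension, the FR test is asymptotically almost as powerful as the likelihood ratio test in this direction. For the Gaussian location family, $\kappa$ is even and $u$ is odd about the mean. So $\beta=0$, and there is no root-$N$ power.

\appendix

\section{Proofs of the deterministic results}\label{app:det}

Let $F_j(t)$ be the forest formed by the edges of $T_j$ that are shorter than $t$. By Kruskal's rule, $\ell(e)$ is the first $j$ for which the endpoints of $e$ are not connected in $F_j(|e|)$. Hence the forests are \emph{nested}: two points connected in $F_{j+1}(t)$ are connected in $F_j(t)$. In particular,
\begin{equation}\label{eq:kruskal}
\text{the endpoints of $e$ are connected in $F_j(|e|)$ if and only if $j<\ell(e)$.}
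\end{equation}
Also, $G_k$ has at most $k(n-1)$ edges inside any set of $n$ points.

\subsection{Proof of Lemma \ref{lem:basic}}
(a) As in Stone's lemma \cite{stone}, cover $\R^d$ by boundedly many cones with apex $y$ and angular diameter less than $\pi/3$. Let $z_1,\dots,z_n$, $n\ge2$, be the $G_k$-neighbors of $y$ in one cone, in order of distance from $y$. Then $|z_j-z_i|<|y-z_i|$ for $j<i$.

Let $n'=\lfloor n/2\rfloor$. Call an index $i>n'$ \emph{heavy} if $z_i$ has at least $n'/2$ neighbors in $G_k$ among $z_1,\dots,z_{n'}$, and \emph{light} otherwise. There are at most $2k(n-1)/n'\le4k$ heavy indices.

If $i<i'$ are light, there is $j\le n'$ such that neither $z_jz_i$ nor $z_jz_{i'}$ is in $G_k$. By \eqref{eq:kruskal}, $z_i$ and $z_{i'}$ are then connected in $F_k(t)$, where $t=|y-z_{i'}|$. By nesting, $y$ and $z_{i'}$ are connected in $F_{\ell(yz_i)}(t)$, so that $\ell(yz_{i'})>\ell(yz_i)$. There are therefore at most $k$ light indices, and $n\le10k$.

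If $N\ge2C_dk+2$, the complement of $G_{j-1}$ has minimum degree at least $N/2$ for each $j\le k$. It is then connected, so $T_j$ is a spanning tree.

(b) Suppose that a cube of diameter less than $t$ contains $n$ points from distinct components of $F_k(t)$. By \eqref{eq:kruskal} all edges between them are in $G_k$, so $\binom n2\le k(n-1)$ and $n\le2k$. For $t\le2\Lambda$, the forest $F_k(t)$ thus has at most $Ck(\Lambda/t)^d$ components. The same holds for $F_j(t)$, $j\le k$, by nesting. So $G_k$ has at most $\min\{Nk,\,Ck^2(\Lambda/t)^d\}$ edges of length at least $t$. Integrate over $t$, splitting at $t=\Lambda r$. \qed

\subsection{Proof of Theorem \ref{thm:det}}
Root every component of $T_1,\dots,T_K$ and orient its edges towards the root. Write $e^\circ$ for the tail of $e\in G_K$. Let $A_t(x)$ count the edges of $G_K$ with tail $x$ and length less than $t$.

\emph{Step 1: a counting inequality.} Suppose that $x$ is the tail of $n_1\le K$ edges of $G_K$, and the lower endpoint of $n_2\le K$ edges of $U_K$. A pair consisting of one edge of each kind is counted at most once in
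\[
\sum_{e\in G_K:\,e^\circ=x}D^K_{|e|}(x)+\sum_{e\in U_K:\,e^-=x}A_{|e|}(x),
\]
so this sum is at most $n_1n_2$. The $n_1$ edges have distinct levels, and the $n_2$ edges have ranks $1,\dots,n_2$. Since $n_1n_2-\binom{n_1}2-\binom{n_2}2\le K$, summing over $x$ gives
\begin{equation}\label{eq:count}
\sum_{e\in G_K}\bigl\{D^K_{|e|}(e^\circ)-(\ell(e)-1)\bigr\}+\sum_{e\in U_K}\bigl\{A_{|e|}(e^-)-(\varrho(e)-1)\bigr\}\le NK .
\end{equation}

Let $H_t(x)$ be the number of $j\le K$ for which $x$ is not isolated in $F_j(t)$. By nesting, these are the indices $j\le H_t(x)$. Put $P_t(x)=H_t(x)-A_t(x)\ge0$. By \eqref{eq:kruskal} and the definition of rank,
\begin{align*}
A_{|e|}(e^-)&\ge\min\{\ell(e)-1,K\}-P_{|e|}(e^-),\\
D^K_{|e|}(e^\circ)&\ge\min\{\varrho(e)-1,K\}-\bigl(D^K_{|e|}(e^-)-D^K_{|e|}(e^+)\bigr)_+ .
\end{align*}
Insert these bounds in \eqref{eq:count}. For $e\in G_K\cap U_K$ the terms involving $\ell(e)$ and $\varrho(e)$ cancel. We conclude that the left side of \eqref{eq:det} is at most
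\[
NK+\Delta_K+\sum_{e\in U_K}P_{|e|}(e^-).
\]

\emph{Step 2: the last sum.} Each component of $F_j(t)$ has exactly one vertex that is not the tail of one of its edges. So $\sum_xP_t(x)$ is the total number of nontrivial components of $F_1(t),\dots,F_K(t)$.

For $j\le H_t(x)$, let $C_j(x)$ be the component of $x$ in $F_j(t)$. The point $x$ has a neighbor in each of $F_j(t),\dots,F_{H_t(x)}(t)$. These neighbors are distinct, and they lie in $C_j(x)$ by nesting. Hence $|C_j(x)|\ge H_t(x)-j+2$, and
\[
\sum_xP_t(x)=\sum_x\sum_{j\le H_t(x)}\frac1{|C_j(x)|}\le N\log(K+1)\qquad\text{for every }t.
\]
For $t\in[t_i,t_{i+1})$ we have $P_t(x)\le P_{t_i}(x)+H_{t_{i+1}}(x)-H_{t_i}(x)$. The edges with $e^-\notin\cB$ therefore contribute at most $m\{JN\log(K+1)+NK\}$. The other edges contribute at most $K^2|\cB|$. \qed

\section{Proof of Theorem \ref{thm:deg}}\label{app:deg}

From now on, $X\lesssim Y$ and $X=\tO(Y)$ mean that $|X|\le(\log N)^CY$ for large $N$, with $C$ independent of $N$ and of the points involved. By \eqref{eq:range}, $r\le N^{-\delta/d}$ and $kr^3\ge N^\delta$. Call a nonnegative random variable \emph{negligible} if it is $O_P(N^{1-c'}k^2r^2)$ for some $c'>0$. Any quantity that is $\tO(Nk)$ or $\tO(Nk^2r^{9/4})$ is negligible.

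\subsection{Preparations}\label{sec:prep}
By Assumption \ref{ass}(b), there is a power $\Lambda$ of $\log N$ such that all sample points lie in $B(0,\Lambda-1)$ with probability tending to one. Let $\BB=B(0,2\Lambda)$, $\phi=\phi_N$ and $W=-\log\phi$. Then
\[
W=V-\log\bigl(p+qe^{V-V_{\theta_0+\varepsilon_N}}\bigr),
\]
so $W-V$ is $\tO(N^{-\delta})$ in $C^3(\BB)$. On $\BB$, it follows that $\phi/f\to1$ uniformly, that $\phi\le C$, and that the first three derivatives of $W$ are $\tO(1)$.

By Assumption \ref{ass}(c), $V$ has finitely many critical points. On small fixed balls around them $\nabla W$ is uniformly bi-Lipschitz, and elsewhere in $\BB$ its norm is bounded below. So $\{x\in\BB:|\nabla W|\le s\}$ has volume at most $Cs^d$ for small $s$. Define
\[
R=\min\{1,|\nabla W|\},\qquad\rho=\Bigl(\frac{2k}{Nv_d\phi}\Bigr)^{1/d},\qquad\omega=\frac\rho R .
\]
Then $\rho\ge r/C$ on $\BB$, and
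\begin{equation}\label{eq:mom}
\int_\BB\rho^sR^{-s'}\phi\lesssim r^s\qquad\text{for fixed }0\le s,s'<d .
\end{equation}

We call a point $x$
\begin{itemize}
\item \emph{very good} if $|x|\le\Lambda-1$ and $\omega(x)\le\frac12r^{1/10}$,
\item \emph{good} if $|x|\le\Lambda$ and $\omega(x)\le r^{1/10}$,
\item \emph{admissible} if $|x|\le\Lambda+1$ and $\omega(x)\le2r^{1/10}$.
\end{itemize}
If $y$ is admissible, then $\phi,R,\rho,\omega$ vary by factors $1+o(1)$ on $B(y,10\rho(y))$. If $y$ is very good this ball consists of good points, and if $y$ is good it consists of admissible points.

Let $\cB$ be the set of sample points in $B(0,\Lambda-1)$ that are not very good. Let $\bar\omega=\omega$ at admissible points and $\bar\omega=0$ elsewhere. By \eqref{eq:mom} with $s=s'=5/2$, the sums
\begin{equation}\label{eq:bad}
k^2|\cB|,\qquad k^2\sum_{x\in\cB}\omega(x)^2,\qquad k^2\sum_i\bar\omega(Z_i)^4
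\end{equation}
have expectations $\tO(Nk^2r^{9/4})$. They are therefore negligible.

\subsection{The uphill graph}
Put
\[
\mu_t(x)=\int_{B(x,t)}\mathbf 1\{\phi>\phi(x)\}\,\phi,\qquad
\cM=\dv\frac{\nabla W}{|\nabla W|},\qquad\psi=|\nabla W|-\frac\cM2 .
\]
On $\BB$ we have $|\psi|\lesssim R^{-1}$ and $|\nabla\psi|\lesssim R^{-2}$. In the next two lemmas and their proofs, functions written without an argument are evaluated at $y$, and $w_t=k(t/\rho)^d$.

\begin{lem}\label{lem:half}
Let $y$ be admissible and $t\le4\rho$. The $N\phi$-masses of the parts of $B(y,t)$ above and below the density level of $y$ are $w_t\{1\pm\gamma_dt\psi+\tO(t^2/R^2)\}$, respectively. For $|x-y|\le t$,
\begin{equation}\label{eq:mu}
N\mu_t(x)=w_t\,e^{W(y)-W(x)}\bigl\{1+\gamma_dt\psi+\tO(t^2/R^2)\bigr\}.
\end{equation}
\end{lem}

\begin{proof}
Use coordinates $(z,s)\in\R^{d-1}\times\R$ centered at $y$, with $s$ measured along $-\nabla W$. Since $t/R$ is polynomially small, $W$ is strictly decreasing in $s$ on the ball. By Taylor's formula, the level set of $y$ is the graph of a function
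\[
s(z)=\frac{z^\top(\nabla^2W)z}{2|\nabla W|}+\tO(t^3/R^2).
\]
The trace of $\nabla^2W$ on the tangent plane is $\cM|\nabla W|$, and $\int_{|z|\le t}z_1^2\,dz=v_{d-1}t^{d+1}/(d+1)$. So the upper part of the ball has volume
\[
\frac{v_dt^d}2-\frac{v_{d-1}t^{d+1}}{d+1}\cdot\frac\cM2+\tO(t^{d+2}/R^2).
\]
Here the region near the rim, where the graph leaves the ball, has volume $\tO(t^{d+3}/R^3)$ and is part of the error.

The density at $(z,s)$ is $\phi\,\{1+s|\nabla W|+\tO(t^2)\}$, and the integral of $s$ over the half-ball is $v_{d-1}t^{d+1}/(d+1)$. This gives the mass of the upper part. The whole ball has mass $2w_t\{1+\tO(t^2)\}$, which gives the lower part. The same computation applies with center $x$, and $t\psi(x)=t\psi+\tO(t^2/R^2)$. This proves \eqref{eq:mu}.
\end{proof}

For an edge $e$, let $\rb(e)=N\mu_{|e|}(e^-)$. This is a deterministic approximation of the rank. We compare $G_k$ with the graph
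\[
\Gamma=\{e:\ e^-\text{ is good and }\rb(e)\le k\}.
\]
Call $e$ \emph{short} if $e^-$ is good and $\rb(e)\le3k$. For good $x$, Lemma \ref{lem:half} gives $N\mu_{2\rho(x)}(x)\ge7k$. So a short edge has length at most $2\rho(e^-)$, and both of its endpoints are admissible. Let $\kappa_N$ be defined by \eqref{eq:kappa} with $\phi$ in place of $f$.

\begin{lem}\label{lem:ref}
Let $Z$ have density $\phi$, and let $e$ be the edge $yZ$.
\begin{enumerate}
\item[(a)] If $y$ is admissible and $s>0$, then $N\PP(e\text{ is short},\ |\rb(e)-k|\le s)\lesssim s+k\omega^2$.
\item[(b)] If $y$ is very good, then $N\PP(e\in\Gamma)=2k+c_d\,kr\,\kappa_N+\tO(k\omega^2)$.
\end{enumerate}
\end{lem}

\begin{proof}
The event $e^-=y$ contributes at most $2s$ in (a) and exactly $k$ in (b), by the definition of $\rb$. Now let $e^-=y+t\sigma$ with $|\sigma|=1$. Only $t\le3\rho$ is relevant, and by \eqref{eq:mu},
\[
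\rb(e)=w_t\bigl\{1+t(\gamma_d\psi-\nabla W\cdot\sigma)+\tO(\omega^2)\bigr\}.
\]
In the coordinates $(w_t,\sigma)$, the measure $N\phi$ is $2\{1+\tO(\omega)\}\,dw\,d\sigma$, where $d\sigma$ is the uniform probability on the sphere. Without its error term, the last display has derivative $1+o(1)$ in $w_t$. This proves (a).

Up to an error $\tO(k\omega^2)$ in $w_t$, the condition $\rb(e)\le k$ reads
\[
w_t\le k\{1+\rho(\nabla W\cdot\sigma-\gamma_d\psi)\}.
\]
By Lemma \ref{lem:half}, the lower part of $B(y,\rho)$ has mass $k\{1-\gamma_d\rho\psi+\tO(\omega^2)\}$. We must add the signed mass of the layer between $w_t=k$ and the bound just found. In this layer the lower region differs from the hemisphere $\{\nabla W\cdot\sigma>0\}$ on a set of directions of measure $\tO(\omega)$. The average of $\nabla W\cdot\sigma$ on the hemisphere is $(1+\frac1d)\gamma_d|\nabla W|$. So the layer adds
\[
k\gamma_d\rho\bigl\{(1+\tfrac1d)|\nabla W|-\psi\bigr\}+\tO(k\omega^2).
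\]
The total is $2k+k\gamma_d\rho\{\cM-(1-\frac1d)|\nabla W|\}+\tO(k\omega^2)$, which is (b).
\end{proof}

Put $s_0=\sqrt k\log N$. Let $t_0=0$, $t_1=N^{-1/d}$ and $t_{i+1}=(1+1/k)t_i$ until $t_i$ exceeds $1$, and let the last interval be unbounded. This gives $J\lesssim k$ intervals. We work on the event that all points lie in $B(0,\Lambda-1)$ and the following hold.
\begin{enumerate}
\item[(E1)] For all good sample points $x$ and all $t\le2\rho(x)$, we have $|D_t(x)-N\mu_t(x)|+1\le s_0/2$.
\item[(E2)] For all good sample points $x$ and all $i$ with $t_i\le2\rho(x)$, at most $\log^2N$ points are at a distance in $[t_i,t_{i+1})$ from $x$.
\item[(E3)] For all sample points $y$ and all $s=2^is_0\le4k$, the point $y$ meets $\tO(s+k\bar\omega(y)^2)$ short edges with $|\rb(e)-k|\le s$.
\end{enumerate}
This event has probability tending to one, by Bernstein's inequality for binomial counts and a union bound. For (E1) we use monotonicity in $t$ and a grid on which $N\mu_t(x)$ increases in unit steps. In (E2) the means are bounded, and in (E3) they are controlled by Lemma \ref{lem:ref}(a). By (E1), a good point $x$ has $D_{2\rho(x)}(x)>2k$. So an edge with $e^-$ good and $\varrho(e)\le2k$ is short, and every short edge has $|\varrho(e)-\rb(e)|\le s_0/2$.

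\subsection{Applying the deterministic inequality}
Let $\fB$ be the maximum of the left side of \eqref{eq:det} over $k\le K\le2k$.

\begin{lem}\label{lem:budget}
The random variable $\fB$ is negligible.
\end{lem}

\begin{proof}
By (E2), Theorem \ref{thm:det} applies with $m=\log^2N$. All terms on its right side other than $\Delta_K$ are $\tO(Nk+k^2|\cB|)$.

By Lemma \ref{lem:basic}(a), edges with $e^+\in\cB$ contribute $O(k^2|\cB|)$ to $\Delta_K$. Any other edge contributes only if $D_{|e|}(e^+)<K$, which forces $|e|\le2\rho(e^+)$. It suffices to bound the expectation of
\[
\Delta'=\sum\bigl(D_{|x-y|}(x)-D_{|x-y|}(y)\bigr)_+,
\]
where the sum is over all sample pairs $x\prec y$ with $y$ good and $|x-y|\le2\rho(y)$.

Condition on such a pair. Let $t=|x-y|$ and $U=W(x)-W(y)>0$, and evaluate $\rho$, $R$ and $w_t$ at $y$. The two counts are binomial with parameters $N-2$ and $\mu_t(x)$, $\mu_t(y)$. Since $U=\tO(t)$ is small, \eqref{eq:mu} gives
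\[
D_t(x)-D_t(y)\le Y+\tO(w_tt^2/R^2)-\tfrac14w_tU,\qquad\E Y^2\le Cw_t ,
\]
where $Y$ is the difference of the centered counts. For $s,\tau>0$ we have $(z-s)_+\le|z|^{1+\tau}s^{-\tau}$. Split $\frac14w_tU$ in halves. Apply this inequality to $Y$ with $\tau=1-\delta/2$, and to the second term with exponent $1/4$. We get
\[
\E\bigl(D_t(x)-D_t(y)\bigr)_+\lesssim w_t^{(1+\tau)/2}(w_tU)^{-\tau}+(w_tt^2/R^2)^{5/4}(w_tU)^{-1/4}.
\]

On $B(y,2\rho)$, the derivative of $W$ in the direction $\nabla W(y)$ is at least $R/2$. Integrating along lines in this direction shows that
\[
\int_{B(y,t)}|U|^{-s}\,dx\le C_s\,t^d(tR)^{-s}\qquad(0<s<1).
\]
So the expected contribution of the points $x$ with $t/2<|x-y|\le t$ is
\[
\tO\bigl(w_t^{(3-\tau)/2}(tR)^{-\tau}+w_t^2\,t^{9/4}R^{-11/4}\bigr).
\]
Both terms are positive powers of $t$, so their sum over dyadic $t\le2\rho$ is dominated by $t=2\rho$. Average over $y$, using $\rho\ge r/C$, \eqref{eq:mom} and $11/4<d$. This yields
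\[
\E\Delta'\lesssim Nk^{(3-\tau)/2}r^{-\tau}+Nk^2r^{9/4}.
\]
The ratio of the first term to $Nk^2r^2$ is $(kr^3)^{-(1+\tau)/2}r^{-(1-\tau)/2}\le N^{-\delta/2}N^{\delta/4}$. This proves the lemma.
\end{proof}

\subsection{Completing the proof}
Suppose that $n$ edges of $U_k\setminus G_k$ have the same lower endpoint. Their ranks are distinct, so they contribute at least $n^2/2$ to \eqref{eq:det} with $K=k$. By the Cauchy--Schwarz inequality, $|U_k\setminus G_k|\le\sqrt{2N\fB}=o_P(Nkr)$. Since $|G_k|$ and $|U_k|$ both equal $Nk+O(k^2)$, and $k^2=Nkr^d$, the first assertion follows.

For a set $\mathcal E$ of edges, let $\|\mathcal E\|^2$ be the sum of its squared degrees. We claim that $\|G_k\triangle\Gamma\|^2$ is negligible. We split $G_k\triangle\Gamma$ into $O(\log N)$ classes, and it is enough to bound each class uniformly.

\emph{The first class} consists of the edges of $G_k\setminus\Gamma$ with $e^-$ not good or $\varrho(e)>2k$. There are $O(k|\cB|)$ edges of the first kind, by Lemma \ref{lem:basic}(a). There are at most $\fB/k$ of the second kind, by \eqref{eq:det} with $K=2k$. Degrees in this class are $O(k)$, so its squared norm is $O(k^2|\cB|+\fB)$.

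All remaining edges are short and have rank at most $2k$. \emph{The second class} consists of those with $|\rb(e)-k|\le s_0$. By (E3), its squared norm is $\tO(Nk+k^2\sum_i\bar\omega(Z_i)^4)$.

\emph{The other classes} are indexed by $s=2^is_0\le 2k$. The class $\mathcal E_s$ consists of the remaining edges with $s<|\rb(e)-k|\le2s$.
\begin{itemize}
\item If $e\in\mathcal E_s$ lies in $G_k\setminus\Gamma$, then $\varrho(e)>k+s/2$. It contributes at least $s/2$ to \eqref{eq:det} with $K=k+\lfloor s/2\rfloor$.
\item If $e\in\mathcal E_s$ lies in $\Gamma\setminus G_k$, then $\varrho(e)<k-s/2$. It contributes at least $s/2$ to \eqref{eq:det} with $K=k$.
\end{itemize}
Hence $|\mathcal E_s|\le4\fB/s$. By (E3), the degree of $y$ in $\mathcal E_s$ is $\tO(s)$ or $\tO(k\bar\omega(y)^2)$. Therefore
\[
\|\mathcal E_s\|^2\lesssim s|\mathcal E_s|+k^2\sum_i\bar\omega(Z_i)^4\lesssim\fB+k^2\sum_i\bar\omega(Z_i)^4 .
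\]
The claim follows from \eqref{eq:bad} and Lemma \ref{lem:budget}.

Given $Z_i=y$, the degree of $y$ in $\Gamma$ is binomial. For very good $y$, Lemma \ref{lem:ref}(b) shows that its mean squared distance from $2k+c_dkr\kappa_N(y)$ is $\tO(k+k^2\omega(y)^4)$. For $y\in\cB$, the degree is $\tO(k)$ by (E3), and $r|\kappa_N(y)|\lesssim\omega(y)$. Using \eqref{eq:bad} once more, we find that
\[
\sum_i\bigl(\deg_i-2k-c_d\,kr\,\kappa_N(Z_i)\bigr)^2\quad\text{is negligible.}
\]

Finally, $|\kappa_N|\le C(1+|x|)^C\phi^{-1/d}/R$ on $\BB$, with $C$ independent of $N$. By Assumption \ref{ass}(b) and the volume bound in Section \ref{sec:prep}, the integrals $\int_\BB|\kappa_N|^{5/2}\phi$ are bounded. The same is true of $\kappa$. Since $\kappa_N\to\kappa$ almost everywhere and $\phi/f\to1$ uniformly on $\BB$, uniform integrability gives $\int_\BB(\kappa_N-\kappa)^2\phi\to0$. This proves \eqref{eq:deg}. \qed

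\section{Proofs of the results on local power}\label{app:power}

\subsection{Expansion of the statistics}
This subsection uses only $k\le N^{1-\delta}$ and $|\varepsilon|\le N^{-\delta}$, where $\varepsilon=\varepsilon_N$. Let
\[
g(x)=\PP(I_1=1\mid Z_1=x)-p=\frac{pf(x)}{\phi(x)}-p .
\]
On $\BB$ we have $g=-pq\,\varepsilon^\top u+\tO(|\varepsilon|^2)$ and $|\nabla g|\lesssim|\varepsilon|$. Write $g_i=g(Z_i)$ and $\zeta_i=I_i-p-g_i$. Given the points, the $\zeta_i$ are independent and centered, with variances tending uniformly to $pq$. Since $\phi/f\to1$ uniformly on $\BB$, the law of large numbers gives
\begin{equation}\label{eq:lln}
\sum_ig_i^2=Np^2q^2\{\varepsilon^\top\cI\varepsilon+o_P(|\varepsilon|^2)\},\qquad
\sum_i\kappa(Z_i)g_i=-Npq\{\varepsilon^\top\beta+o_P(|\varepsilon|)\}.
\end{equation}

Orient each $T_j$ towards $Z_1$. For any function $F$,
\[
\sum_i(\deg_i-2k)F(Z_i)=\sum_{e\in G_k}\{F(\text{head of }e)-F(\text{tail of }e)\}-2kF(Z_1).
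\]
By Lemma \ref{lem:basic}(b), it follows that with probability tending to one,
\begin{equation}\label{eq:flux}
\Bigl|\sum_i\tilde d_ig_i\Bigr|\lesssim Nkr|\varepsilon|,\qquad
\Bigl|\sum_i(\deg_i-2k)g_i^2\Bigr|+\sum_{ij\in G_k}(g_i-g_j)^2\lesssim Nkr|\varepsilon|^2 .
\end{equation}

Let $L_\zeta=\sum_i\tilde d_i\zeta_i$ and $Q_\zeta=\sum_{ij\in G_k}\zeta_i\zeta_j$. Then $L=L_\zeta+\sum_i\tilde d_ig_i$. Since $S=O(k\sqrt N)$, we have $L=O_P(k\sqrt N+kN|\varepsilon|)$. Next,
\[
Q=\sum_{ij\in G_k}(\zeta_i+g_i)(\zeta_j+g_j)-(\hat p-p)L-|G_k|(\hat p-p)^2,\qquad\hat p-p=O_P(N^{-1/2}).
\]
The mixed terms $\zeta_ig_j$ in the sum have conditional variance $O(k^2\sum_ig_i^2)$. Also,
\[
\sum_{ij\in G_k}g_ig_j=\frac12\sum_i\deg_ig_i^2-\frac12\sum_{ij\in G_k}(g_i-g_j)^2 .
\]
Together with \eqref{eq:T}, \eqref{eq:lln} and \eqref{eq:flux}, these facts give
\begin{align}
Q&=Q_\zeta+Nk\,p^2q^2\{\varepsilon^\top\cI\varepsilon+o_P(|\varepsilon|^2)\}+O_P(k+k\sqrt N|\varepsilon|),\label{eq:Q}\\
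T-2\hat p\hat q|G_k|&=(q-p)L-2Q+O_P(k+k\sqrt N|\varepsilon|).\label{eq:Texp}
\end{align}

\begin{lem}\label{lem:clt}
Condition on the points, assumed to lie in $\BB$. For real numbers $y_i$ and $y$, let $X=\sum_iy_i\zeta_i+yQ_\zeta$. Then
\[
\Var X=(1+o(1))\Bigl(pq\sum_iy_i^2+p^2q^2y^2|G_k|\Bigr).
\]
If $\max_iy_i^2=o(\Var X)$, then $X/\sqrt{\Var X}$ is asymptotically standard normal.
\end{lem}

\begin{proof}
The variance follows from orthogonality. We use the invariance principle \cite[Theorem 2.1]{moo}. It concerns multilinear polynomials of bounded degree and unit variance in independent standardized variables with bounded third moments. If the maximal influence tends to zero, then so does the Kolmogorov distance to the same polynomial in independent Gaussians.

The influence of the $i$-th variable on $X$ is $O(y_i^2+y^2k)=o(\Var X)$. So we may assume that the $\zeta_i$ are Gaussian. Diagonalizing, $X=\sum_j\{s_j\xi_j+\lambda_j(\xi_j^2-1)\}$ with i.i.d.\ standard normal $\xi_j$. By Lemma \ref{lem:basic}(a), $\max_j|\lambda_j|=O(|y|k)=o(\sqrt{\Var X})$. Hence all normalized cumulants of order at least three tend to zero.
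\end{proof}

\subsection{Proofs of Theorems \ref{thm:FR} and \ref{thm:GE}}
We have $\tilde d_i=\deg_i-2k+2k/N$. By Theorem \ref{thm:deg}, \eqref{eq:lln} and the Cauchy--Schwarz inequality,
\[
S=c_d\,kr\sqrt N\{\|\kappa\|+o_P(1)\},\qquad
\sum_i\tilde d_ig_i=-c_d\,krN\,pq\,t_N\{h^\top\beta+o_P(1)\}.
\]
Since $r\sqrt N\to\infty$, we have $\max_i|\tilde d_i|=o_P(S)$. By Lemma \ref{lem:clt} and the Cram\'er--Wold device,
\[
(\xi,\xi'):=\Bigl(\frac{L_\zeta}{\sqrt{pq}\,S},\ \frac{Q_\zeta}{pq\sqrt{|G_k|}}\Bigr)
\]
converges in distribution to a pair of independent standard normals. Moreover,
\begin{equation}\label{eq:L}
\frac L{\sqrt{pq}\,S}=\xi-\sqrt Nt_N\Bigl\{\sqrt{pq}\,\frac{h^\top\beta}{\|\kappa\|}+o_P(1)\Bigr\}.
\end{equation}
If $\sqrt Nt_N$ is bounded, \eqref{eq:Q} gives $Q=Q_\zeta+O_P(k)$, and $k=o(\sqrt{|G_k|})$. With \eqref{eq:L}, this proves both parts of Theorem \ref{thm:GE}.

Now let $p\ne q$. Since $kr^2\to\infty$, we have $|G_k|=o_P(S^2)$. So $\hat\sigma=(1+o_P(1))|q-p|\sqrt{pq}\,S$ and $Q_\zeta=o_P(\hat\sigma)$. The remainders $O_P(k+k\sqrt Nt_N)$ in \eqref{eq:Q} and \eqref{eq:Texp} are $o_P(1+\sqrt Nt_N)$ after division by $\hat\sigma$. Hence
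\[
Z_{\rm FR}=\sgn(q-p)\,\xi+o_P(1)-\sqrt Nt_N\Bigl\{a(h)+o_P(1)+\frac{t_N}r\bigl(b(h)+o_P(1)\bigr)\Bigr\}.
\]
All four cases of Theorem \ref{thm:FR} follow from this expansion and $r\sqrt N\to\infty$. \qed

\subsection{Proof of Proposition \ref{ppn:sparse}}
Here $r\sqrt k$ is polynomially small. By \eqref{eq:flux}, $|\sum_i\tilde d_ig_i|\lesssim\sqrt Nkr$, and so this sum is $o_P(\sqrt{Nk})$. Then \eqref{eq:Q} and \eqref{eq:Texp} give
\[
T-2\hat p\hat q|G_k|=X+o_P(\sqrt{Nk}),\qquad X=(q-p)L_\zeta-2Q_\zeta .
\]
The conditional variance of $X$ is at least a constant multiple of $Nk$, and $\max_i\tilde d_i^{\,2}=O(k^2)=o(Nk)$. So Lemma \ref{lem:clt} applies. The ratio of $\hat\sigma^2$ to this variance tends to one in probability. When $p=q$, this uses $(\hat q-\hat p)^2S^2=O_P(k^2)$. Therefore $Z_{\rm FR}$ is asymptotically standard normal. \qed

\begin{thebibliography}{99}

\bibitem{b19} B. B. Bhattacharya, A general asymptotic framework for distribution-free graph-based two-sample tests, \emph{J. R. Stat. Soc. Ser. B} 81 (2019). arXiv:1508.07530.

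\bibitem{b20} B. B. Bhattacharya, Asymptotic distribution and detection thresholds for two-sample tests based on geometric graphs, \emph{Ann. Statist.} 48 (2020). arXiv:1512.00384.

\bibitem{brezis} H. Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.

\bibitem{chen26} H. Chen, Dimension changes the scale-signal channel in nearest-neighbor two-sample testing, arXiv:2610.41271.

\bibitem{ccs} H. Chen, X. Chen and Y. Su, A weighted edge-count two-sample test for multivariate and object data, \emph{J. Amer. Statist. Assoc.} 113 (2018). arXiv:1604.06515.

\bibitem{cf} H. Chen and J. H. Friedman, A new graph-based two-sample test for multivariate and object data, \emph{J. Amer. Statist. Assoc.} 112 (2017). arXiv:1307.6294.

\bibitem{dbs} N. Deb, B. B. Bhattacharya and B. Sen, Pitman efficiency lower bounds for multivariate distribution-free tests based on optimal transport, arXiv:2104.01986.

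\bibitem{fr} J. H. Friedman and L. C. Rafsky, Multivariate generalizations of the Wald--Wolfowitz and Smirnov two-sample tests, \emph{Ann. Statist.} 7 (1979).

\bibitem{hp} N. Henze and M. D. Penrose, On the multivariate runs test, \emph{Ann. Statist.} 27 (1999).

\bibitem{js} S. Janson and G. B. Sorkin, Successive minimum spanning trees, \emph{Random Structures Algorithms} 61 (2022).

\bibitem{kanekar} R. R. Kanekar, Power properties of the two-sample test based on the nearest neighbors graph, arXiv:2504.10719.

\bibitem{moo} E. Mossel, R. O'Donnell and K. Oleszkiewicz, Noise stability of functions with low influences: invariance and optimality, \emph{Ann. of Math.} 171 (2010).

\bibitem{ni} H. Nagamochi and T. Ibaraki, A linear-time algorithm for finding a sparse $k$-connected spanning subgraph of a $k$-connected graph, \emph{Algorithmica} 7 (1992).

\bibitem{stone} C. J. Stone, Consistent nonparametric regression, \emph{Ann. Statist.} 5 (1977).

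\bibitem{vs} A. Vedaldi and S. Soatto, Quick shift and kernel methods for mode seeking, \emph{Proc. European Conference on Computer Vision}, 2008.

\bibitem{zc} Y. Zhu and H. Chen, Limiting distributions of graph-based test statistics on sparse and dense graphs, arXiv:2108.07446.

\end{thebibliography}

\end{document}
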